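\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title{Dynamic debonding without radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the debonding of a thin film, modelled by the damped wave equation on a growing domain and by Griffith's criterion, for fronts of arbitrary shape in any dimension $n\ge2$. We prove that a $C^{1,1}$ solution is unique among finite-energy solutions whose front has a continuous normal. For piecewise regular radial data, the known radial solution is the only one in this class. For smooth compatible data, with each component of the front strictly advancing or strictly at rest, we construct a solution up to a maximal time and continue it through a nondegenerate initiation or arrest. Finally, we give $C^1$ data for which no solution with uniformly Lipschitz fronts exists.
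\end{abstract}

\maketitle

\section*{Introduction}

In dynamic fracture the equation of motion is posed on a domain whose growth is itself unknown and is selected by Griffith's criterion \cite{Fre}. Existence theorems for such problems usually restrict the geometry in advance; see e.g.\ \cite{DLT}. The debonding of a thin film from a rigid substrate is one of the simplest models with this coupling. The displacement solves the wave equation in the debonded region, and the front may advance only where the energy release rate equals the toughness of the glue.

The one-dimensional problem is well understood. It was treated as a hyperbolic free boundary problem in \cite{KO,Nak}, and with Griffith's criterion in \cite{DLN,RN}. In dimension two, Lazzaroni, Molinarolo, and Solombrino \cite[Theorem 3.6]{LMS} proved that radial Lipschitz data give a unique radial solution, which exists for all times or until debonding is complete. The front is assumed to be a circle both for existence and for uniqueness. Together with Riva, the same authors then formulated the criterion for fronts of any shape, and left the well posedness of the resulting problem open \cite{LMRS}. The later results that we know of concern prescribed domains \cite{BLM} or quasistatic evolutions \cite{MRT}.

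Here we remove the symmetry assumption. We first prove a weak--strong uniqueness theorem (Theorem \ref{thm:uniq}). The front may stop and restart in any way, and the displacement may change sign. For piecewise regular radial data we deduce that the solution of \cite{LMS} is unique among all solutions whose front has a continuous normal or bounds a star-shaped region (Theorem \ref{thm:radial}). Thus the circular shape of the front becomes a conclusion.

Next we prove existence for smooth compatible data, with an initial front of any shape whose components are strictly advancing or strictly at rest (Theorem \ref{thm:exist}). The solution stays smooth until its second derivatives blow up, the front degenerates, or some point of the front starts or stops. In the last case we continue the solution under a transversality condition. This produces solutions in which moving and resting parts of a connected front coexist.

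It is natural to ask whether the theorem of \cite{LMS} holds for all Lipschitz data once the word ``radial'' is deleted. In any class of uniformly Lipschitz fronts the answer is negative, even for small $C^1$ data around a disk (Theorem \ref{thm:nonexist}).

The uniqueness proof adapts the relative energy method of Dafermos \cite{Daf}. Its main point is that, if the two solutions are compared at points where they take the same value, the boundary term has a sign by Griffith's criterion. For existence we use a variant of the hodograph transform \cite{KN}, which leads to a quasilinear problem of Neumann type, of the kind studied in \cite{SN,Koch}. We solve it by the Nash--Moser theorem \cite{Ham} with Alinhac's good unknown \cite{Ali}; compare \cite{Lin}. Initiation and arrest lead to characteristic problems, which we treat by formal expansions in the manner of Rendall \cite{Ren}.

Our existence result is local in time and does not cover degenerate transitions between motion and rest. We do not know whether radial data that are only Lipschitz can generate nonradial solutions, or whether global solutions exist in a class of rougher fronts.

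\section{The coupled problem without symmetry}\label{sec:problem}

Let $n\ge2$ and let $D\subset\R^n$ be a smooth bounded open set. At time $t$ the film is bonded on a compact set $K_t\subset D$, nonincreasing in $t$. We put
\[
\Omega_t:=D\setminus K_t,\qquad \Gamma_t:=\partial K_t,\qquad \OO:=\{(t,x)\,|\,0<t<T,\ x\in\Omega_t\}.
\]
We denote by $\chi$ the characteristic function of $\OO$ and by $\Gamma$ its boundary in $(0,T)\times D$. On $\Gamma$, let $\nu$ be the outer unit normal to $\Omega_t$ and $\omega$ the normal speed. With $N:=(-\omega,\nu)$ and $d\sigma:=d\mathcal H^{n-1}dt$, we have $\partial\chi=-N\sigma$, where $\partial=(\partial_t,\nabla)$.

Fix $\alpha\ge0$ and a Borel toughness $\kappa(x)$, bounded between two positive constants. The displacement satisfies
\begin{equation}\label{wave}
\begin{cases}
Lu:=u_{tt}-\Delta u+\alpha u_t=0&\text{in }\OO,\\
u=0\ \text{ on }\Gamma,\qquad u=w&\text{on }(0,T)\times\partial D,\\
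u(0)=u_0,\qquad u_t(0)=u_1&\text{in }\Omega_0.
\end{cases}
\end{equation}
The density of the energy release rate is $G:=\frac12(1-\omega^2)(\partial_\nu u)^2$, see \cite{LMRS}. For circular fronts it agrees with the rate used in \cite{LMS}. Griffith's criterion reads
\begin{equation}\label{griffith}
0\le\omega<1,\qquad G\le\kappa,\qquad \omega\,(G-\kappa)=0\qquad\text{on }\Gamma.
\end{equation}

For $P,Q,X\in\R^{1+n}$ we write $P^\sharp:=(-P_0,P_1,\dots,P_n)$, $\langle P,Q\rangle:=P^\sharp\cdot Q$, and
\[
J_X[P]:=\tfrac12\langle P,P\rangle X-(X\cdot P)P^\sharp .
\]
If $X=(1,V)$, the time component satisfies $J^0_X[P]\ge\frac12(1-|V|)|P|^2$. Unless otherwise stated, $\Div$ is the space-time divergence. If $u$ is smooth up to $\Gamma$, then on $\Gamma$ we have $\partial u=pN$ with $p=\partial_\nu u$. Hence $G=\frac12\langle\partial u,\partial u\rangle$ and $J_X[\partial u]\cdot N=-G\,X\cdot N$. This motivates the following definition.

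\begin{defin}\label{def:sol}
A pair $(u,\OO)$ is a \emph{solution} on $[0,T)$ if:
\begin{enumerate}
\item $\OO$ is open with locally Lipschitz lateral boundary $\Gamma$, whose outer normal is a.e.\ a positive multiple of a vector $N$ as above, and $t\mapsto\chi(t)$ is continuous from $[0,T)$ to $L^1(D)$;
\item $u\in C^0([0,T);H^1(D))\cap C^1([0,T);L^2(D))$ vanishes a.e.\ outside $\OO$ and takes the data in \eqref{wave};
\item there is $p\in L^2_{\rm loc}(\sigma)$ such that, with $G:=\frac12(1-\omega^2)p^2$, for all $X\in\R^{1+n}$
\begin{equation}\label{weak}
Lu=(1-\omega^2)\,p\,\sigma,\qquad \Div J_X[\partial u]=-\alpha u_t\,X\cdot\partial u+G\,(X\cdot N)\,\sigma
\end{equation}
in the sense of distributions in $(0,T)\times D$;
\item \eqref{griffith} holds $\sigma$-a.e.
\end{enumerate}
The solution has a \emph{continuous normal} if each $\Gamma_t$ is of class $C^1$ and its normal is the restriction of a continuous field on $[0,T)\times D$. It is \emph{regular} if $\Gamma$ is of class $C^{1,1}$, $\omega<1$ everywhere, and $u$ is $C^{1,1}$ up to $\Gamma$ in a neighbourhood of $\Gamma$, all of this up to the initial time.
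\end{defin}

We identify solutions for which $u$ and $\chi$ agree a.e. The definition localizes in the obvious way. Inside $\OO$, the second identity in \eqref{weak} follows from the first by mollification. Across $\Gamma$, both follow from the Gauss--Green formula whenever $\partial u$ has a strong $L^2$ trace. This includes the $H^2$ solutions for which the energy balance is derived in \cite{LMRS}.

\begin{rem}\label{rem:energy}
Take $X=\partial_t$ in \eqref{weak} and use $G\omega=\kappa\omega$ and $\chi_t=\omega\sigma$. We get
\[
\partial_t\big(\tfrac12|\partial u|^2+\kappa\chi\big)-\Div_x(u_t\nabla u)=-\alpha u_t^2.
\]
Integration over a cone gives, for concentric balls $B_{r-s}\subset B_r\subset D$,
\begin{equation}\label{cone}
\int_{B_{r-s}}\Big(\tfrac12|\partial u(t_0{+}s)|^2+\kappa\big(\chi(t_0{+}s)-\chi(t_0)\big)\Big)dx\le\int_{B_r}\tfrac12|\partial u(t_0)|^2dx .
\end{equation}
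In particular $u$ and $\chi$ vanish where $\operatorname{dist}(x,\Omega_{t_0})>t-t_0\ge0$.
\end{rem}

\section{Uniqueness of the debonding evolution}

\subsection{Relative energy balance}
Write $\curl\xi:=(\partial_\beta\xi_\gamma-\partial_\gamma\xi_\beta)_{\beta,\gamma}$.

\begin{lemma}\label{lem:rel}
Let $(u,\OO)$ be a local solution and $X$ a Lipschitz vector field. Let $\xi\in H^1\cap L^\infty$ be a vector field such that $X\cdot\xi$ has zero trace on $\Gamma$. Set $P:=\partial u-\xi$. Then
\begin{equation}\label{rel}
\Div\big(\chi J_X[P]\big)=\chi R+\big(G-\tfrac12\langle\xi,\xi\rangle\big)(X\cdot N)\,\sigma,
\end{equation}
where $|R|\le C|P|\,\big(|P|+|\curl\xi|+|\alpha\xi_0-\Div\xi^\sharp|\big)$ and $C$ depends only on $n$, $\alpha$, and $\|X\|_{W^{1,\infty}}$.
\end{lemma}

\begin{proof}
For smooth $P$, the Leibniz rule gives
\[
\Div J_X[P]=\tfrac12\langle P,P\rangle\Div X-P^{\sharp\gamma}P_\beta\,\partial_\gamma X^\beta+X^\beta P^{\sharp\gamma}(\curl P)_{\beta\gamma}-(X\cdot P)\Div P^\sharp .
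\]
In $\OO$ we have $\curl P=-\curl\xi$ and $\Div P^\sharp=\alpha P_0+\alpha\xi_0-\Div\xi^\sharp$. By mollification, this proves \eqref{rel} inside $\OO$.

To find the singular part, write
\[
\chi J_X[P]=J_X[\partial u]+\chi J_X[\xi]-\mathsf A\,\partial u+(X\cdot\xi)(\partial u)^\sharp,
\qquad \mathsf A^{\beta\gamma}:=X^\beta\xi^{\sharp\gamma}-X^\gamma\xi^{\sharp\beta}.
\]
By \eqref{weak}, the first term contributes $G(X\cdot N)\sigma$. By the Gauss--Green formula, the second contributes $-\frac12\langle\xi,\xi\rangle(X\cdot N)\sigma$. Since $\mathsf A\in H^1$ is antisymmetric, $\Div(\mathsf A\,\partial u)=(\partial_\beta\mathsf A^{\beta\gamma})\partial_\gamma u$ is an integrable function. The divergence of the last term is also integrable, because for every test function $\zeta$ we may test $Lu=0$ with $\zeta\,X\cdot\xi\in H^1_0(\OO)$.
\end{proof}

\subsection{Weak--strong uniqueness}
Quantities related to a second solution $v$ carry the subscript $v$.

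\begin{prop}\label{prop:local}
Let $(u,\OO)$ and $(v,\OO_v)$ be solutions near $z_0=(t_0,x_0)$ for $t\ge t_0$, with the same displacement, velocity, and debonded region at time $t_0$. Assume that $v$ is regular, that $z_0$ lies on its front, and that $\kappa$ is $C^{1,1}$ on the side $K_{t_0}$ near $x_0$. Assume also that there is a Lipschitz field $e(x)$ with
\begin{equation}\label{overhang}
e(x_0)=\nu_v(z_0),\qquad e\cdot\nu\ge0\quad\sigma\text{-a.e.\ on }\Gamma .
\end{equation}
Then the two solutions coincide near $z_0$ for $t\ge t_0$.
\end{prop}

\begin{proof}
Let $z_0=0$ and $\nu_v(0)=e_n$, and write $x=(x',x_n)$. Both fronts stay in $K_{t_0}$, so we may assume $\kappa\in C^{1,1}$ near $0$. We use the following form of Gronwall's lemma. If an integrable field $\JJ$ satisfies
\begin{equation}\label{gron}
|\JJ|\le C\JJ^0,\qquad \Div\JJ\le C\JJ^0,\qquad \JJ^0(t)\to0\ \text{ in }L^1\text{ as }t\to0^+,
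\end{equation}
then it vanishes near the origin. To see this, test with $e^{-Ct}\zeta(|x|+Ct)$, where $\zeta\ge0$ is a nonincreasing cutoff.

\smallskip\noindent\textbf{Case 1: $G_v(0)<\kappa(0)$.}
Near $0$ the front of $v$ is at rest. Thus $\chi\ge\chi_v$ and $v_t=0$ on $\Gamma_v$. Let $X=\partial_t$, and let $\xi$ be a Lipschitz extension of $\partial v|_{\OO_v}$ with $\xi_0=0$ outside $\OO_v$. Near $0$ we have $\frac12|\xi|^2\le\kappa-c$ for some $c>0$. The boundary term in \eqref{rel} is therefore
\[
-(\kappa-\tfrac12|\xi|^2)\,\omega\sigma\le-c\,\omega\sigma=-c\,\partial_t(\chi-\chi_v).
\]
Moreover $\chi|R|\le C(\chi|P|^2+\chi-\chi_v)$, since $\curl\xi$ and $\alpha\xi_0-\Div\xi^\sharp$ are bounded and vanish in $\OO_v$. So \eqref{gron} holds for $\JJ:=\chi J_X[P]+c(\chi-\chi_v)X$, and the claim follows.

\smallskip\noindent\textbf{Case 2: $G_v(0)=\kappa(0)$.}
Now $\partial_nv(0)\ne0$. Changing the sign of both solutions if needed, we assume $\partial_nv(0)<0$.

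\emph{Step 1: the comparison field.} For small $r$, extend $v|_{\OO_v\cap B_{2r}}$ to $\R^{1+n}$ so that $\partial v$ is bounded and Lipschitz and $\partial_nv\le-c<0$. This is done by cutting off the first order Taylor remainder of any $C^{1,1}$ extension. For $t>0$, in $B_{2r}$ we have $\OO_v=\{v>0\}=\{x_n<g(t,x')\}$ with $g\in C^{1,1}$.

We work in a box $0<t<\delta$, $|x'|<\delta$, $|x_n|<\delta_1$ contained in $B_r$, with $\delta\ll\delta_1$. Constants will not depend on $\delta,\delta_1$. By finite speed of propagation and Remark \ref{rem:energy}, we have $u=v>0$ near the face $x_n=-\delta_1$, and $\chi=\chi_v=0$ near the face $x_n=\delta_1$.

Define $s\in H^1$, $\Phi$, and $\xi$ by
\[
v(z+s(z)e_n)=u(z),\qquad \Phi(z):=z+s(z)e_n,\qquad \xi:=(\partial v)\circ\Phi .
\]
Differentiating the first identity gives $\partial s=P/\xi_n$, so $|\partial s|\le C|P|$. The trace of $\xi$ on $\Gamma$ is $(\partial v)\circ\pi$, where $\pi(z):=(t,x',g(t,x'))$.

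We claim that in $\OO$
\begin{equation}\label{divcurl}
|\curl\xi|\le C|P|,\qquad |\alpha\xi_0-\Div\xi^\sharp|\le C(|P|+1_{\mathcal B}),
\end{equation}
where $\mathcal B:=\OO\cap(\{u\le0\}\cup\{|s|\ge r\})$. Let $v_\varepsilon$ be a mollification of $v$. Then
\[
\partial_\beta\big[(\partial_\gamma v_\varepsilon)\circ\Phi\big]=(\partial_\beta\partial_\gamma v_\varepsilon)\circ\Phi+O(|\partial s|).
\]
The first term on the right is symmetric in $\beta,\gamma$. The function $(Lv_\varepsilon)\circ\Phi$ is bounded, and it tends to zero in $\OO\setminus\mathcal B$, where $\Phi$ takes values in $\OO_v\cap B_{2r}$. Letting $\varepsilon\to0$ proves \eqref{divcurl}.

\emph{Step 2: estimates on lines.} Put $\EE(t,x'):=\int\chi|P|^2dx_n$. For a.e.\ $(t,x')$ the function $u$ is absolutely continuous in $x_n$; let $q$ be its first zero. On $(-\delta_1,q)$ we have $\chi=1$. Since $s(-\delta_1)=0$ and $s(q)=g-q$,
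\[
(g-q)^2\le\sup_{(-\delta_1,q)}s^2\le C\delta_1\EE .
\]
Let $\ell:=\int_q^{\delta_1}\chi\,dx_n$. From $0=\int_q^{\delta_1}\partial_nu\,dx_n=\int_q^{\delta_1}\chi(P_n+\xi_n)\,dx_n$ and $\xi_n\le-c$ we get $c\ell\le(\ell\EE)^{1/2}$, that is, $\ell\le C\EE$. Consequently
\begin{equation}\label{lines}
\int1_{\mathcal B}\,dx_n\le C\EE,\qquad
\int|x_n-g|\,|\chi-\chi_v|\,dx_n\le\tfrac12(g-q)^2+2\delta_1\ell\le C\delta_1\EE .
\end{equation}

\emph{Step 3: the boundary term.} Choose the Lipschitz field
\[
X:=(1,V),\qquad V:=\frac{\omega_v\circ\pi}{e\cdot(\nu_v\circ\pi)}\;e .
\]
Then $X\cdot(\partial v)\circ\pi=0$, so Lemma \ref{lem:rel} applies. Also $|V|\le c'<1$ in a small box, and $V\cdot\nu\ge0$ on $\Gamma$ by \eqref{overhang}. Set $k:=\kappa-\kappa\circ\pi$. On $\Gamma$ we have $\frac12\langle\xi,\xi\rangle=G_v\circ\pi$ and $X\cdot N=V\cdot\nu-\omega$. Griffith's criterion for both solutions gives
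\begin{equation}\label{sign}
(G-G_v\circ\pi)\,X\cdot N=k\,X\cdot N-(\kappa-G)\,V\cdot\nu-\omega\,(\kappa-G_v)\circ\pi\le k\,X\cdot N .
\end{equation}
Since $k=0$ on $\Gamma_v$, the field $\JJ:=\chi J_X[P]+k(\chi-\chi_v)X$ satisfies
\[
\Div\JJ\le\chi R+(\chi-\chi_v)\Div(kX).
\]
Now $k\in C^{1,1}$ and $X$ is tangent to $\Gamma_v$. Hence $|k|+|\Div(kX)|\le C|x_n-g|$.

\emph{Step 4: conclusion.} The field $\JJ$ vanishes near $x_n=\pm\delta_1$. Integrating its $(t,x')$-components in $x_n$, we obtain a field $\overline\JJ$ depending on $(t,x')$. By \eqref{divcurl} and \eqref{lines},
\[
\overline\JJ{}^0\ge\big(\tfrac12(1-c')-C\delta_1\big)\EE,\qquad|\overline\JJ|\le C\EE,\qquad\Div\overline\JJ\le C\EE .
\]
The initial states agree, so $\EE(t)\to0$ in $L^1$ as $t\to0^+$. For $\delta_1$ small, \eqref{gron} gives $\EE=0$ near the origin. By Step 2, there we have $q=g$, $\ell=0$, and $s=0$ for $x_n<g$. Thus $\chi=\chi_v$ and the displacements coincide.
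\end{proof}

\begin{teo}\label{thm:uniq}
Let $\kappa\in C^{1,1}(\overline D)$. A regular solution on $[0,T)$ coincides with every solution on $[0,T)$ that has the same data and a continuous normal.
\end{teo}

\begin{proof}
Let $t_0$ be the supremum of the times up to which the solutions agree, and suppose $t_0<T$. By continuity they have the same state at $t_0$, and hence the same normal. At each point $z_0$ of the compact front, \eqref{overhang} holds locally with $e\equiv\nu_v(z_0)$. By Proposition \ref{prop:local} and Remark \ref{rem:energy}, for a short time after $t_0$ the debonded regions agree and $u=v$ near the front. Then $u-v$ solves a homogeneous linear problem with zero data, so it vanishes. This is a contradiction.
\end{proof}

\subsection{Radial data}
Let $n=2$, $D=B_R$, $K_0=\overline B_{R-\rho_0}$, and let $w=w(t)$. Assume that $u_0,u_1,\kappa$ are functions of $r:=R-|x|$, with $u_0(0)=w(0)$ and $u_0(\rho_0)=0$. Suppose that $u_0,w$ are Lipschitz, that $u_1$ is bounded, and that $\kappa$ is Lipschitz on some interval $[r,r+\varepsilon]$ for each $r\in[\rho_0,R)$.

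By \cite[Theorem 3.6]{LMS} there is a radial solution $v$ on $[0,T^*)$, with $K_t=\overline B_{R-\rho(t)}$, and either $T^*=\infty$ or $\rho(t)\to R$ as $t\to T^*$. The function $h:=(R-r)^{1/2}e^{\alpha t/2}v$ is continuous and has finite energy. It solves $h_{tt}-h_{rr}=c(r)h$ for $0<r<\rho(t)$, where $c(r):=\frac14(\alpha^2+(R-r)^{-2})$. Moreover
\begin{equation}\label{ode}
\dot\rho=\max\Big\{0,\frac{A^2-m}{A^2+m}\Big\},\qquad A:=(h_t-h_r)|_{r=\rho},\qquad m:=2(R-\rho)e^{\alpha t}\kappa(\rho).
\end{equation}

\begin{teo}\label{thm:radial}
Assume in addition that $u_0',u_1,\dot w$ are piecewise Lipschitz and that $\kappa$ is $C^{1,1}$ on the intervals $[r,r+\varepsilon]$ above. Consider any solution on $[0,T)$, $T\le T^*$, which either has a continuous normal or has all the sets $K_t$ star-shaped with respect to the origin. Then it coincides with the radial solution.
\end{teo}

No further compatibility condition is imposed, so $\partial v$ and $\dot\rho$ may jump.

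\begin{proof}
We work on a compact subinterval of $[0,T^*)$. Extend $F:=ch$ to the plane and let $H$ solve $H_{tt}-H_{rr}=F$ with zero Cauchy data. The derivatives $H_t\pm H_r$ are integrals of $F$ along characteristics. So $H$ is $C^1$ if $F$ is continuous, and $C^{1,1}$ if $F$ is Lipschitz. We have
\[
h=f_-(t-r)+f_+(t+r)+H .
\]
The initial data determine $f_-'$ on $(-\rho_0,0)$ and $f_+'$ on $(0,\rho_0)$. The boundary conditions give
\begin{equation}\label{reflect}
\begin{gathered}
f_-'(t)+f_+'(t)+H_t(t,0)=\tfrac{d}{dt}\big(R^{1/2}e^{\alpha t/2}w\big),\\
(1-\dot\rho)f_-'(t-\rho)+(1+\dot\rho)f_+'(t+\rho)+(H_t+\dot\rho H_r)(t,\rho)=0,
\end{gathered}
\end{equation}
and $A=2f_-'(t-\rho)+(H_t-H_r)(t,\rho)$.

If $f_-'$ is known on $(-\rho_0,j\rho_0)$, then \eqref{ode} and \eqref{reflect} express $\dot\rho$, $f_+'$, and $f_-'$, in this order, up to $(j+1)\rho_0$. We use this induction twice. First, it shows that $f_\pm'$ are bounded and that $\sup\dot\rho<1$. Thus $h$ is Lipschitz and $\partial v$ has a strong trace on the front, so $v$ satisfies Definition \ref{def:sol}. We may now take $F$ Lipschitz. Second, the induction shows that $f_\pm'$ and $\dot\rho$ are Lipschitz on a right neighbourhood of every point. Indeed, this property is preserved by the operations in \eqref{ode}--\eqref{reflect} and by the increasing bi-Lipschitz maps $t\mapsto t\pm\rho(t)$.

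Let $t_0$ be as in the proof of Theorem \ref{thm:uniq}. Put $y_\pm:=t\pm r$ and $y_\pm^0:=t_0\pm\rho(t_0)$. For $t\ge t_0$ we have $y_-\ge y_-^0$ in the debonded region. So, near the front, the only part of $h$ that may fail to be $C^{1,1}$ is $f_+(y_+)$ for $y_+\le y_+^0$. Write $f_+=\tilde f+f$ near $y^0_+$, with $\tilde f\in C^{1,1}$ and $f=0$ for $y_+\ge y_+^0$. The Volterra equation
\[
h^\flat(y_-,y_+)=f(y_+)+\frac14\int_{y_-^0}^{y_-}\!\int_{y_+^0}^{y_+}c\,h^\flat
\]
has a local Lipschitz solution. It vanishes for $y_+\ge y_+^0$, and $h^\flat-f\in C^{1,1}$. The function $v^\flat:=(R-r)^{-1/2}e^{-\alpha t/2}h^\flat$ solves $Lv^\flat=0$, and for $t>t_0$ it vanishes in a neighbourhood of both fronts.

Therefore $u-v^\flat$ and $v-v^\flat$ are local solutions with the original fronts, and the second is regular. Condition \eqref{overhang} holds with constant $e$ if the normal is continuous, and with $e=-x/|x|$ in the star-shaped case. We conclude as in Theorem \ref{thm:uniq}.
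\end{proof}

\section{Evolution of a front of arbitrary shape}

In this section $K_0$, $\kappa$, $w$, $u_0$, and $u_1$ are smooth, and $w$ may depend on $x$.

\subsection{Equivalent reformulation}
Consider a smooth family of bounded smooth domains $\Omega_t$ with $|\omega|<1$. Divide the components of the lateral boundary into a \emph{free} part $\Sigma_f$ and a \emph{fixed} part $\Sigma_d$, which does not move. A \emph{smooth pair} consists of such a family and of a function $v$, smooth up to the boundary, with $v=0$ and $\nabla v\ne0$ on $\Sigma_f$. The \emph{reduced problem} is
\begin{equation}\label{reduced}
Lv=0,\qquad \tfrac12\langle\partial v,\partial v\rangle-\kappa=0\ \text{ on }\Sigma_f,\qquad v-w=0\ \text{ on }\Sigma_d .
\end{equation}
In the debonding problem $\Sigma_d$ contains $\partial D$, and we put $w=0$ on the fixed components of the front. On the front we define
\[
\lambda:=\omega\ \text{ on free components},\qquad\lambda:=\kappa-G\ \text{ on fixed components}.
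\]
A solution of \eqref{reduced} satisfies Griffith's criterion exactly when $\lambda\ge0$.

\begin{defin}\label{def:comp}
The data are \emph{compatible} if some smooth pair has initial state $(\Omega_0,u_0,u_1)$ and satisfies \eqref{reduced} to infinite order at $t=0$.
\end{defin}

These are the usual corner conditions, and they do not restrict the shape of $K_0$. One example is $u_0=u_1=0$, with a fixed front and a load vanishing to infinite order at $t=0$. For advancing data, take any smooth motion of $\Gamma_0$ with $0<\omega<1$. Since $\Gamma$ is noncharacteristic, the conditions $Lv=0$, $v|_\Gamma=0$, $G=\kappa$ and a choice of sign determine the Taylor series of $v$ along $\Gamma$. It then suffices to take $u_0,u_1$ with the resulting series along $\Gamma_0$, and $w$ with the series at $t=0$ dictated by the equation.

Fix a smooth pair $(v,\OO_v)$ on a compact time interval $I$. Choose smooth $a:\overline\OO_v\to\R^n$ and $b:\overline\OO_v\to\R$ such that
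\begin{equation}\label{ab}
b-a\cdot\nabla v>0,\qquad b=0\ \text{ near }\Sigma_f,\qquad(a,b)=(0,1)\ \text{ near }\Sigma_d .
\end{equation}
For instance, take $a=-\eta\nabla v/|\nabla v|^2$ and $b=1-\eta$, with a cutoff $\eta$ equal to $1$ near $\Sigma_f$. If $\varphi$ is smooth and small in $C^1$, the formulas
\[
\Psi(t,x):=(t,x+\varphi a),\qquad u^\varphi\circ\Psi:=v+\varphi b
\]
define a smooth pair on $\Psi(\OO_v)$. Let $\PP(\varphi)$ be the triple of left-hand sides in \eqref{reduced} for $u^\varphi$, composed with $\Psi$. It is a nonlinear differential operator on a fixed domain.

Let $\dot\varphi$ be a variation of $\varphi$, and let $\dot u$ be the corresponding variation of $u^\varphi$. Then
\[
h:=\dot u\circ\Psi=\big(b-a\cdot(\nabla u^\varphi)\circ\Psi\big)\dot\varphi .
\]
Up to terms of order zero in $h$, the components of $D\PP(\varphi)\dot\varphi$ are $(L\dot u)\circ\Psi$, $\langle\partial u^\varphi,\partial\dot u\rangle\circ\Psi$, and $h$.

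Next we identify $\overline\OO_v$ with a cylinder $I\times M$, using the flow of a smooth velocity field of modulus less than $1$ that equals $\omega\nu$ on the boundary. Let $A^{\beta\gamma}$ be the inverse of the pullback of the Minkowski metric to $I\times M$ by $\Psi$. Then $A^{00}=-1$. The matrix $(A^{ij})_{i,j\ge1}$ is positive definite, because the coordinate lines move with speed less than $1$. On the free boundary, $\partial u^\varphi$ is a nonzero conormal. So, after division by nonvanishing factors, the linearized problem becomes
\begin{equation}\label{linear}
A^{\beta\gamma}\partial_\beta\partial_\gamma h+B^\beta\partial_\beta h+B'h=f,\qquad
\nn_iA^{i\gamma}\partial_\gamma h+B''h=g\ \text{ on }\Sigma_f,\qquad h=g_d\ \text{ on }\Sigma_d .
\end{equation}
Here $\nn$ is the outer normal to $M$. The coefficients are smooth functions of the point and of the derivatives of $\varphi$ of order at most three.

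\subsection{Solutions of the reduced problem}
Let $\psi(t,x)=t-\tau(x)$, where $\tau$ is smooth, $|\nabla\tau|\le1$, and $\tau$ takes values in the interior of $I$. Let $\mathfrak F$ be the space of smooth functions on $\overline\OO_v$ that vanish where $\psi\le0$. Let $\mathfrak G$ be the analogous space of triples $(f,g,g_d)$.

\begin{prop}\label{prop:NM}
The map $\varphi\mapsto\PP(\varphi)-\PP(0)$ is a homeomorphism between neighbourhoods of $0$ in $\mathfrak F$ and in $\mathfrak G$. Suppose moreover that $\PP(0)$ vanishes to infinite order on $\{\psi=0\}$ near a compact set $E\subset\{\psi=0\}$. Then, for some $\varphi\in\mathfrak F$, the function $u^\varphi$ solves \eqref{reduced} in $\{\psi\ge0\}$ near $E$.
\end{prop}

\begin{proof}
We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}. A smooth tame map between tame Fr\'echet spaces is locally invertible if its derivative is bijective at all points of a neighbourhood and the family of inverses is continuous and tame.

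In $I\times M$ the set $\{\psi=0\}$ is a smooth graph over $M$. By Seeley extension across this graph, $\mathfrak F$ and $\mathfrak G$ are tame direct summands of spaces of smooth functions, hence tame. Differential operators are smooth tame maps. For small $\varphi\in\mathfrak F$ and data in $\mathfrak G$, problem \eqref{linear} has a unique smooth solution vanishing in the past, and this solution obeys a tame estimate; see Appendix \ref{app}. The same estimate, applied to differences, gives continuity in $\varphi$. In $\{\psi\le0\}$ the metric is that of the reference pair, for which the level sets of $\psi$ are null or spacelike. So $h\in\mathfrak F$ by finite speed of propagation. This proves the first claim.

For the second, let $\zeta$ be a cutoff equal to $1$ near $E$, supported in the neighbourhood where the hypothesis holds. Let $\vartheta\in C_c^\infty(\R)$ equal $1$ near $0$. The triple $-\zeta\,\vartheta(\psi/\varepsilon)1_{\{\psi>0\}}\PP(0)$ tends to $0$ in $\mathfrak G$ as $\varepsilon\to0$. For small $\varepsilon$ it therefore equals $\PP(\varphi)-\PP(0)$ for some $\varphi\in\mathfrak F$.
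\end{proof}

\begin{lemma}\label{lem:cont}
Let $u$ be a smooth solution of \eqref{reduced} on $[0,T)$, with $T<\infty$ and $\lambda\ge0$. Assume that $\partial^2u$ is bounded and that the fronts $\Gamma_t$ have tubular neighbourhoods of a fixed width. Then $u$ extends to a smooth pair on $[0,T]$.
\end{lemma}

\begin{proof}
The gradient $\partial u$ is bounded. On $\Sigma_f$ we have $(1-\omega^2)|\nabla u|^2=2\kappa$, so $\sup\omega<1$ and $\inf|\nabla u|>0$ there. Hence the front and $u$ are $C^{1,1}$ up to time $T$.

Extend $u$ as a $C^{1,1}$ function and choose smooth $a,b$ satisfying \eqref{ab} for $u$. Let $v$ be a mollification of $u$, with its zero set near $\Sigma_f$ as free boundary. If $v$ is close enough to $u$ in $C^1$, the implicit function theorem gives $u=u^\varphi$. Here $\varphi$ is small in $C^1$, smooth for $t<T$, and has bounded second derivatives.

By the computation leading to \eqref{linear}, the equation $\PP(\varphi)=0$ has the form
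\[
A^{\beta\gamma}(z,\varphi,\partial\varphi)\partial_\beta\partial_\gamma\varphi=F(z,\varphi,\partial\varphi),\qquad
F_f(z,\varphi,\partial\varphi)=0\ \text{ on }\Sigma_f,\qquad\varphi=\varphi_d\ \text{ on }\Sigma_d .
\]
The function $\varphi_d$ is smooth, and $\partial F_f/\partial(\partial_\gamma\varphi)$ is a nonzero multiple of $\nn_iA^{i\gamma}$.

Let $Z$ be one of the tangential fields of Appendix \ref{app}, and let $\vartheta(t)$ be a cutoff equal to $0$ for $t\le T/3$ and to $1$ for $t\ge T/2$. Then $h:=\vartheta Z(\varphi-\varphi_d)$ is bounded in $C^1$. It solves \eqref{linear} with no lower order terms and with $g_d=0$, where $f$ is a smooth function of $(z,\varphi,\partial\varphi,\partial^2\varphi)$ and $g$ is a smooth function of $(z,\varphi,\partial\varphi)$. In the notation of Lemma \ref{lem:tame}, Moser's composition inequality gives $\mathcal N_k(s)\le C_k(1+\|\varphi\|_{k+2,s})$.

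That lemma controls all derivatives of $\varphi$ of order $k+2$ that contain a tangential field. The purely normal one is obtained from the equation, as in its proof. Therefore, for $s<T$,
\[
\|\varphi\|_{k+2,s}^2\le C_k\Big(1+\|\varphi\|_{k+1,s}^2+\int_0^s\|\varphi\|_{k+2,s'}^2\,ds'\Big).
\]
Induction on $k$ and Gronwall's lemma bound all Sobolev norms of $\varphi$ up to time $T$.
\end{proof}

\subsection{Initiation and arrest}
At a zero of $\lambda$ we have both $\omega=0$ and $G=\kappa$. Below, $\lambda_t$, $\omega_t$, and $G_t$ are derivatives along the front in the direction $(1,\omega\nu)$.

\begin{lemma}\label{lem:switch}
Let $u^-$ be a smooth solution of \eqref{reduced} near a point $z_0=(t_0,x_0)$ of the front. Assume that $\lambda\ge0$ at time $t_0$, $\lambda(z_0)=0$, and $\lambda_t(z_0)<0$. Then near $z_0$, for $t\ge t_0$, there is a regular solution of the debonding problem with the same state as $u^-$ at time $t_0$.
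\end{lemma}

\begin{proof}
\emph{Step 1: geometry.} The point $x_0$ minimizes $\lambda(t_0,\cdot)$. So $S:=\{\lambda=0\}$ is locally a smooth hypersurface of the front, tangent at $z_0$ to $\{t_0\}\times\Gamma_{t_0}$. Near $x_0$, solve $|\nabla\tau|=1$ with $\tau(x)=t$ for $(t,x)\in S$ and $\nabla\tau(x_0)=-\nu(z_0)$. Set $\psi:=t-\tau(x)$.

The generators of the null hypersurface $\{\psi=0\}$ cross the front transversally at $S$. On the front, $\lambda$ is a negative multiple of $\psi$. Since $\psi$ increases in the direction $\nu(z_0)$, we have $\psi\le0$ on $\{t_0\}\times\Omega_{t_0}$ near $z_0$.

We keep $u^-$ in $\{\psi\le0\}$. In $\{\psi\ge0\}$ we look for a solution with the other type of boundary. If the old front is fixed, the new one is free (initiation). If the old front is free, the new one is the fixed cylinder $\mathcal C$ formed by the lines through $S$ parallel to the time axis (arrest). This cylinder is tangent to the old front along $S$, because $\omega=0$ there.

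\emph{Step 2: formal solution.} Extend $u^-$ smoothly across its front. We construct $v\sim u^-+\sum_{k\ge2}m_k\psi^k$ solving the new problem to infinite order along the part of $\{\psi=0\}$ in the closed debonded region. Since $\langle\partial\psi,\partial\psi\rangle=0$,
\[
L(m\psi^k)=k\psi^{k-1}\big(mL\psi-2\langle\partial\psi,\partial m\rangle\big)+O(\psi^k).
\]
Thus an interior error $O(\psi^{k-1})$ is improved to $O(\psi^k)$ by solving a linear transport equation for $m_k$ along the generators. The value of $m_k$ on $S$ is free, and we use it for the boundary condition.

For arrest, $u^-=O(\psi^2)$ on $\mathcal C$, and $m_k|_S$ removes an error of order $\psi^k$ in the condition $v|_{\mathcal C}=0$. For initiation, $G-\kappa=O(\psi)$ on the old front. Adding $m_k\psi^k$ moves the zero set by $O(\psi^k)$ and changes $G$ by $km_k\psi^{k-1}\langle\partial u^-,\partial\psi\rangle+O(\psi^k)$. Here $\langle\partial u^-,\partial\psi\rangle(z_0)=p:=\partial_\nu u^-(z_0)\ne0$. So $m_k|_S$ removes an error of order $\psi^{k-1}$. All the $m_k$ are defined on a fixed neighbourhood, and Borel's lemma provides $v$.

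\emph{Step 3: exact solution.} To apply Proposition \ref{prop:NM}, we embed the local picture in a smooth pair. Take coordinates with $z_0=0$ and $\nu(z_0)=e_n$. As $r\to0$, we have $v_r(z):=v(rz)/r\to px_n$ and $\tau(rx)/r\to-x_n$ smoothly on compact sets. Let $M\subset B_{1/2}\cap\{x_n\le0\}$ be a smooth convex body whose boundary is flat near $0$. Let $v_0$ be a defining function of $M$ that equals $px_n$ near $0$, and let $\zeta(x)$ be a cutoff supported there and equal to $1$ near $0$.

For initiation and small $r$, the function $v_0+\zeta(v_r-px_n)$ defines a smooth pair on $I=[-1,1]$ whose whole boundary is free. For arrest, we define the domain in the same way from a time-independent defining function of $\mathcal C$, declare its boundary fixed, and take $v_r$ as the function. Apply Proposition \ref{prop:NM} with $E=\{0\}$ and scale back. We obtain a smooth solution $u^+$ of the new problem in $\{\psi\ge0\}$ near $z_0$, agreeing with $v$ to infinite order on $\{\psi=0\}$.

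\emph{Step 4: Griffith's criterion.} Since $u^+-u^-=O(\psi^2)$, the glued displacement and front are $C^{1,1}$, and the equation holds across $\{\psi=0\}$. For either of the two smooth solutions, at $z_0$ we have
\[
u_{tt}+p\,\omega_t=0,\qquad G_t=p\,\partial_\nu u_t .
\]
The first identity follows by differentiating $u=0$ twice along the front. Denote by brackets the new value minus the old one. Since $\psi_t=\partial_\nu\psi=1$ at $z_0$, we have $[u_{tt}]=[\partial_\nu u_t]=2m_2$. Hence
\[
[G_t]=-p^2[\omega_t].
\]
For initiation this gives $\lambda_t^+=-\lambda_t^-/p^2$, and for arrest it gives $\lambda_t^+=-p^2\lambda^-_t$. In both cases $\lambda_t^+(z_0)>0$. As $\lambda^+=0$ on $S$, we get $\lambda^+\ge0$ on the new front near $z_0$. So \eqref{griffith} holds on the whole glued front.
\end{proof}

We can now prove the main result of this section.

\begin{teo}\label{thm:exist}
Let $n\ge2$ and let the data be smooth and compatible, with $\lambda>0$ on $\Gamma_0$. Then there are $T^*\in(0,\infty]$ and a smooth solution of \eqref{wave}--\eqref{griffith} on $[0,T^*)$ with $\lambda>0$. It is unique among the solutions with a continuous normal. Moreover:
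\begin{enumerate}
\item If $T^*<\infty$, at least one of the following holds:
\begin{enumerate}
\item $\partial^2u$ is unbounded;
\item the fronts $\Gamma_t$, $t<T^*$, have no tubular neighbourhoods of a common width;
\item the solution is smooth up to $T^*$, and $\lambda$ vanishes somewhere on $\Gamma_{T^*}$.
\end{enumerate}
\item In case \textup{(c)}, suppose that $\lambda_t<0$ at all those zeros. Then the solution extends to a regular solution on $[0,T^*+\varepsilon)$ for some $\varepsilon>0$, which is unique in the same class.
\item Let $T<T^*$. Every smooth load that is close enough to $w$ in $C^\infty([0,T]\times\partial D)$, and agrees with it to infinite order at $t=0$, gives a smooth solution on $[0,T]$. This solution depends continuously on the load.
\end{enumerate}
\end{teo}

\begin{proof}
Extend the pair of Definition \ref{def:comp} smoothly to small negative times. Apply Proposition \ref{prop:NM} with $\tau=0$ and $E=\{0\}\times\overline\Omega_0$. We get a smooth solution of \eqref{reduced} for a short time, and $\lambda>0$ by continuity. Theorem \ref{thm:uniq} gives uniqueness, so there is a maximal smooth solution with $\lambda>0$. Let $T^*$ be its time of existence.

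Suppose that $T^*<\infty$ and that (a) and (b) fail. By Lemma \ref{lem:cont} the solution is smooth up to $T^*$. Its state at $T^*$ is then compatible, so Proposition \ref{prop:NM} continues it as a smooth solution $u^-$ of \eqref{reduced}. By maximality, $\lambda$ has a zero at time $T^*$. This proves (1).

For (2), use Lemma \ref{lem:switch} near each zero of $\lambda$, and use $u^-$ near every other point of $\{T^*\}\times\overline\Omega_{T^*}$. Any two of these local solutions agree near each common point at time $T^*$. On the front this follows from Proposition \ref{prop:local}, and elsewhere from the linear theory. By compactness, finitely many of them patch together for a short time. Uniqueness follows from Theorem \ref{thm:uniq}.

For (3), take the solution itself as reference pair in Proposition \ref{prop:NM}, with $\tau=0$. Prescribe $\PP(\varphi)-\PP(0)=(0,0,\tilde w-w)$, where $\tilde w$ is the new load. The condition $\lambda>0$ persists for small $\varphi$.
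\end{proof}

\begin{rem}
For a film initially at rest, $T^*$ is the first time at which $G$ reaches $\kappa$, and part (2) describes the onset of debonding under a general load. By part (3), a smooth advancing radial solution persists under small nonradial changes of the load.
\end{rem}

\section{Nonexistence for Lipschitz data}

A thin beam can dig a deep and narrow channel into the bonded region. We use this effect at a sequence of small scales.

\begin{teo}\label{thm:nonexist}
Let $n\ge2$, let $K_0$ be smooth, let $x_0\in\Gamma_0$, and let $w=0$. There are $u_0\in C^1(\overline D)$ and $u_1\in C^0(\overline D)$, of arbitrarily small norm and vanishing on $K_0$ and near $\partial D$, with the following property. For no $T>0$ is there a solution such that, near $x_0$, the sets $\Omega_t$ are subgraphs over the tangent plane $T_{x_0}\Gamma_0$ with Lipschitz constants bounded for small $t$.
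\end{teo}

In particular there is no solution with a continuous normal. If $K_0$ is a disk, there is also none whose front is a polar graph $|x|=R-\rho(t,\theta)$ with $\rho$ uniformly Lipschitz in $\theta$.

\begin{proof}
Let $x_0=0$ and let $e_n$ be the outer normal to $\Omega_0$ there.

\emph{Step 1: the data.} For large $k$, set $\gamma:=k^{-4}$ and $\varepsilon:=k^{-10}$. Use polar coordinates $x-\gamma e_n=r\theta$. Fix $0\ne\beta\in C_c^\infty(1,2)$ and $\zeta\in C_c^\infty(-1,1)$ with $\zeta=1$ near $0$. Define the converging wave
\[
U_k(t,x):=\frac1{k\mu}\,r^{-\frac{n-1}2}\,\beta(t+r)\,\zeta\Big(\frac{|\theta+e_n|}{\varepsilon}\Big)\sin\big(\mu(t+r)\big).
\]
It vanishes at $t=2$. The operator $\partial_t^2-\Delta$, applied to a function $r^{-(n-1)/2}f(t+r)Y(\theta)$, produces no derivatives of $f$. So we can fix $\mu=\mu_k$ so large that $E_k:=\int|\partial U_k(0)|^2dx$ is comparable to $k^{-2}\varepsilon^{n-1}$ and, for $r\ge\gamma/2$,
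\begin{equation}\label{beam}
|\partial U_k|\le Ck^{-1}r^{-\frac{n-1}2},\qquad|(\partial_t^2-\Delta)U_k|\le E_k .
\end{equation}
Choose scales $0<d_k\le k^{-8}$ with $d_{k+1}\le d_k\min\{10^{-2},E_k\}$, and put
\[
u_0(x):=\sum_{k\ge k_0}d_k\,U_k(0,x/d_k),\qquad u_1(x):=\sum_{k\ge k_0}(\partial_tU_k)(0,x/d_k).
\]
For $k_0$ large, the $k$-th terms are supported in the disjoint sets $\Omega_0\cap\{d_k/2<|x|<2d_k\}$. Their norms, in $C^1$ and $C^0$ respectively, are $O(1/k)$. So the data are as stated.

\emph{Step 2: the front hardly moves.} Suppose that a solution as in the statement exists, and rescale it to $u(d_kt,d_kx)/d_k$. We keep the name $u$; the damping coefficient becomes $\alpha d_k$. For large $k$, in $B_{10}$ and for $t\le2$ we have $\Omega_t=\{x_n<\varrho(t,x')\}$, with a Lipschitz constant independent of $t$ and $k$.

The initial energy in $B_{10}$ is at most $CE_k$. By \eqref{cone}, for $t\le2$ both the energy in $B_8$ and the volume of $B_8\cap(\Omega_t\setminus\Omega_0)$ are at most $CE_k$. The Lipschitz bound then gives, for $|x'|\le1$,
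\[
0\le\varrho(t,x')-\varrho(0,x')\le CE_k^{1/n}\le Ck^{-5}.
\]
Also $|\varrho(0,x')|\le Cd_k$. Hence $|\varrho|\le\gamma/2$ there, for large $k$. It follows that $r\ge\gamma/2$ on $\overline\OO\cap\operatorname{supp}U_k$, and that $|x'|\le3\varepsilon\gamma$ on $\Gamma\cap\operatorname{supp}U_k$.

\emph{Step 3: the front cannot reflect the beam.} Let $\mathcal I(t):=\int\partial u\cdot\partial U_k\,dx$. Then $\mathcal I(0)=E_k$ and $\mathcal I(2)=0$. By the first identity in \eqref{weak},
\[
-E_k=\int_{\Gamma\cap\{t<2\}}(1-\omega^2)\,p\,\partial_tU_k\,d\sigma+\int_0^2\!\!\int u_t\big((\partial_t^2-\Delta)U_k-\alpha d_k\,\partial_tU_k\big)\,dx\,dt .
\]
By \eqref{beam} and Step 2, the last integral is at most $C(E_k^{3/2}+d_kE_k)$ in modulus. Griffith's criterion gives $(1-\omega^2)|p|\le\sqrt{2\kappa}$. So the boundary integral is at most
\[
Ck^{-1}\gamma^{-\frac{n-1}2}(\varepsilon\gamma)^{n-1}\le Ck^{-3}\varepsilon^{n-1}\le CE_k/k
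\]
in modulus. Dividing by $E_k$ and letting $k\to\infty$ gives a contradiction.
\end{proof}

\appendix

\section{Estimates for the linearized problem}\label{app}

Consider \eqref{linear} on $[-1,T]\times M$, with smooth coefficients $\mathsf a:=(A,B,B',B'')$. Assume that $A$ is symmetric, $A^{00}=-1$, and $(A^{ij})\ge c_0I$. For smooth data vanishing for $t\le0$ there is a unique smooth solution vanishing for $t\le0$, and it propagates with the speed of the metric $A$. This is the classical theory of the Dirichlet and conormal problems \cite{Ika1,Ika2}. Different conditions on different boundary components are combined by finite speed of propagation.

We need to know how the solution depends on the coefficients. Extend the boundary data to the cylinder along the normals, with a cutoff, and subtract the extension of $g_d$ from $h$. We may thus assume $g_d=0$. Let $Q_s:=(-1,s)\times M$ and let $\|\cdot\|_{k,s}$ be the norm of $H^k(Q_s)$. Set $\mathcal N_{-1}:=0$ and
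\[
\mathcal N_k(s):=\|f\|_{k,s}+\|g\|_{k+1,s}+\|\mathsf a\|_{k+1,s}\|h\|_{C^1(Q_s)} .
\]

\begin{lemma}\label{lem:tame}
For $k\ge0$ and $0\le s\le T$,
\begin{equation}\label{tame}
\|h\|_{k+1,s}^2\le C_k\Big(\mathcal N_{k-1}(s)^2+\int_0^s\mathcal N_k(s')^2\,ds'\Big),
\end{equation}
where $C_k$ depends only on $k$, $M$, $T$, $c_0$, and $\|\mathsf a\|_{C^1}$. The last term in the definition of $\mathcal N_k$ may be dropped if $C_k$ is allowed to depend on $\|\mathsf a\|_{C^{k+1}}$.
\end{lemma}

\begin{proof}
Multiplying the equation by $h_t$ gives the energy density $\frac12(h_t^2+A^{ij}\partial_ih\,\partial_jh)$ and the boundary flux $\tilde gh_t$ on $\Sigma_f$, where $\tilde g:=g-B''h$. Extend $\nn$ smoothly to $M$. Then
\[
\int_0^s\!\!\int_{\partial M}\tilde gh_t=\int_{Q_s}\big(h_t\Div_x(\tilde g\nn)-\tilde g_t\,\nn\cdot\nabla h\big)+\int_M(\tilde g\,\nn\cdot\nabla h)(s),
\]
and $\|\tilde g(s)\|_{L^2(M)}\le C\|\tilde g\|_{1,s}$. Hence
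\begin{equation}\label{basic}
\int_M(|\partial h|^2+h^2)(s)\le C\big(\|h\|_{1,s}^2+\|f\|_{0,s}^2+\|g\|_{1,s}^2\big).
\end{equation}

Fix finitely many \emph{tangential fields} $Z$, namely $\partial_t$ and time-independent fields tangent to $\partial M$. Choose them so that they span all directions outside a thin collar of $\partial M$, and so that together with $\nn$ they span all directions in the collar.

Let $Z^\iota$ be a product of at most $k$ such fields. Then $Z^\iota h$ solves a problem of the same form, with data $Z^\iota f+f_\iota$ and $Z^\iota g+g_\iota$. Up to fixed smooth factors, $f_\iota$, $g_\iota$, and $\partial g_\iota$ are sums of products $\partial^i\mathsf a\,\partial^jh$ with $i,j\le k+1$ and $i+j\le k+2$. By the Gagliardo--Nirenberg inequalities,
\begin{equation}\label{moser}
\|\partial^i\mathsf a\,\partial^jh\|_{0,s}\le C\big(\|h\|_{k+1,s}+\|\mathsf a\|_{k+1,s}\|h\|_{C^1(Q_s)}\big).
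\end{equation}
Applying \eqref{basic} to $Z^\iota h$ and integrating in time, we find
\[
\sum_{|\iota|\le k}\|Z^\iota h\|_{1,s}^2\le C\int_0^s\big(\|h\|_{k+1,s'}^2+\mathcal N_k(s')^2\big)\,ds'.
\]
With Gronwall's lemma, this proves \eqref{tame} for $k=0$.

Let $k\ge1$. In the collar $A^{ij}\nn_i\nn_j\ge c>0$. So the equation expresses the second normal derivative of $h$ through $f$, lower order terms, and second derivatives containing a tangential field. Differentiate it $k-1$ times, and bound the commutators by \eqref{moser} with $k-1$ in place of $k$. Induction on the number of normal derivatives gives
\[
\|h\|_{k+1,s}\le C\Big(\sum_{|\iota|\le k}\|Z^\iota h\|_{1,s}+\|h\|_{k,s}+\mathcal N_{k-1}(s)\Big).
\]
Induction on $k$ and Gronwall's lemma now yield \eqref{tame}. For the last assertion, bound the left-hand side of \eqref{moser} by $C\|\mathsf a\|_{C^{k+1}}\|h\|_{k+1,s}$.
\end{proof}

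Fix an integer $k_0>(n+1)/2$ and let $\mathsf a$ vary in a bounded set of $C^{k_0+1}$. The last assertion of the lemma bounds $\|h\|_{C^1}$ by the data. Inserting this bound in \eqref{tame} gives
\[
\|h\|_{k+1,T}\le C_k\Big(\|f\|_{k,T}+\|g\|_{k+1,T}+\|\mathsf a\|_{k+1,T}\big(\|f\|_{k_0,T}+\|g\|_{k_0+1,T}\big)\Big).
\]
This is the tame estimate used in Proposition \ref{prop:NM}.

\end{document}
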